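\documentclass[10pt, leqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\let\phi=\varphi

\title{\bf Composition operators on weighted Hardy spaces: a short proof of the
$\Delta_2$ criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf Abstract.} Lef\`evre, Li, Queff\'elec and Rodr{\'\i}guez-Piazza
proved that, for an essentially decreasing weight $\beta$, every composition
operator is bounded on $H^2(\beta)$ exactly when $\inf_n \beta_{2n}/\beta_n > 0$,
and that this condition is already forced by a single automorphism
$(a+z)/(1+az)$, $0<a<1$. We give a short and self-contained proof of this theorem.
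Sufficiency comes from one inequality between Taylor sections, valid for every
symbol. Necessity comes from the $H^2$-norms of one test function and of its
derivative.

\section{Introduction}

Consider a sequence $\beta = (\beta_n)_{n \geq 0}$ of positive numbers, subject
throughout to the usual condition
\begin{equation} \label{standing}
\liminf_{n \to \infty} \beta_n^{1/n} \geq 1 \, .
\end{equation}
The power series $f(z) = \sum_{n \geq 0} c_n z^n$ for which
\begin{equation}
\| f \|^2 := \sum_{n=0}^\infty |c_n|^2 \beta_n < \infty
\end{equation}
then converge in the unit disk $\D$, and they form the weighted Hardy space
$H^2(\beta)$. An analytic map $\phi \colon \D \to \D$ is called a \emph{symbol},
and $C_\phi$ denotes the composition operator $f \mapsto f \circ \phi$. The
automorphisms
\[
T_a(z) = \frac{a+z}{1+az} \, , \qquad 0 < a < 1 \, ,
\]
are the basic examples of symbols that move the origin.
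\smallskip

The purpose of this note is to give a simple proof of the following theorem of
Lef\`evre, Li, Queff\'elec and Rodr{\'\i}guez-Piazza \cite[Theorem~1.1]{LLQR}. The
two conditions on $\beta$ are recalled in Definition~\ref{def}.

\begin{theorem} \label{main}
For an essentially decreasing weight $\beta$, these four properties are equivalent:
\begin{itemize}
\setlength\itemsep{-0.1em}
\item[$1)$] $C_\phi$ is bounded on $H^2(\beta)$ for every symbol $\phi$;
\item[$2)$] $C_{T_a}$ is bounded on $H^2(\beta)$ for every $a \in (0,1)$;
\item[$3)$] $C_{T_a}$ is bounded on $H^2(\beta)$ for at least one $a \in (0,1)$;
\item[$4)$] the $\Delta_2$-condition holds for $\beta$.
\end{itemize}
\end{theorem}

The implications $1) \Rightarrow 2) \Rightarrow 3)$ are trivial. We prove
$4) \Rightarrow 1)$ in Theorem~\ref{sufficiency} and $3) \Rightarrow 4)$ in
Theorem~\ref{necessity}.
\medskip

For $\beta_n \equiv 1$, property $1)$ is Littlewood's classical theorem (see
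\cite[pp.~13--17]{Shapiro}). When $\phi(0)=0$, Rogosinski applied Littlewood's
principle to the Taylor sections of $f$, and Goluzin deduced by Abel summation that
$C_\phi$ is a contraction for every non-increasing weight (see
\cite[Theorems~6.2 and~6.3]{Duren}).

In \cite{LLQR}, this result reduces $4) \Rightarrow 1)$ to the maps $T_a$. The
matrix of $C_{T_a}$ is then cut into four parts, which are handled by block
orthogonality, Hilbert--Schmidt estimates and a theorem of Kacnel'son (a second
Hilbert--Schmidt estimate can replace the latter). The harder implication is
$3) \Rightarrow 4)$. There it is shown, by the stationary phase method and a study
of the distribution of the phases, that a positive proportion of the Taylor
coefficients of $T_a^n$ in a suitable range have modulus at least $c/\sqrt n$; see
also the survey \cite[Section~3.3]{QZ}.

The same authors later characterized property $1)$ for arbitrary weights
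\cite{LLQR2}; the necessity part again depends on sharp estimates for the
coefficients of $T_a^n$. Hou and Jiang \cite{HJ} treated automorphisms for a class
of regular weights, and the preprint \cite{Reg} shows that the weights in
\cite{LLQR2} are equivalent to such regular ones. Versions for weighted $\ell^p$
norms and for the polydisk appear in \cite{CZ} and \cite{FHJX}. We have seen these
last four preprints only in part, and make no use of them.
\medskip

Our proof does not estimate any individual coefficient of $T_a^n$.

For sufficiency, we observe that the Rogosinski--Goluzin argument does not need
$\phi(0)=0$. It is enough to compare the section of order $N$ of $f \circ \phi$ with
the section of order $LN$ of $f$, where $L$ depends only on $\phi$. The resulting
error is bounded independently of $N$, so it costs nothing in the Abel summation.
All symbols are thus treated at once, with no factorization and no matrix. The error
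is controlled on a smaller circle, a device also used in \cite[Lemma~3.4]{LLQR}.

For necessity, we test $C_{T_a}$ on monomials, as in \cite{LLQR}, but we multiply
the result by $1+az$. After this multiplication, Chebyshev's inequality does the
work of the stationary phase method.

\section{Definitions, notation, and two classical facts}

We write $\T = \partial \D$. The norm of the unweighted space $H^2$ is denoted by
$\| \cdot \|_2$. If $f(z) = \sum_{n \geq 0} c_n z^n$, its section of order $N$ is
$S_N f (z) = \sum_{n \leq N} c_n z^n$.

\begin{definition} \label{def}
The weight $\beta$ is \emph{essentially decreasing} if there is $C \geq 1$ with
$\beta_m \leq C \beta_n$ whenever $m \geq n$. It satisfies the
\emph{$\Delta_2$-condition} if there is $\delta \in (0,1)$ with
$\beta_{2n} \geq \delta \beta_n$ for every $n \geq 0$.
\end{definition}

An essentially decreasing weight can be replaced by $\sup_{m \geq n} \beta_m$, which
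lies between $\beta_n$ and $C \beta_n$. This affects none of the properties
$1)$--$4)$. \emph{From now on, $\beta$ is therefore non-increasing.}
\medskip

\noindent {\bf Littlewood's inequality.} For every symbol $\phi$ and every
polynomial $P$:
\begin{equation} \label{littlewood}
\| P \circ \phi \|_2 \leq K \, \| P \|_2 \, , \qquad \text{where }
K^2 = \frac{1+|\phi(0)|}{1-|\phi(0)|} \, .
\end{equation}
Indeed, the subharmonic function $|P|^2$ is dominated in $\D$ by the Poisson
integral $u$ of its boundary values. The mean of the harmonic function
$u \circ \phi$ on each circle $|z| = \rho < 1$ is $u(\phi(0))$, and
$u(\phi(0)) \leq K^2 \|P\|_2^2$ since the Poisson kernel at $\phi(0)$ is at most
$K^2$.
\medskip

\noindent {\bf Abel summation.} For non-negative numbers $x_m$ and $y_m$:
\begin{equation} \label{abel}
\sum_{m=0}^N x_m \leq \sum_{m=0}^N y_m \ \text{ for all } N \geq 0
\quad \Longrightarrow \quad
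\sum_{m=0}^\infty \beta_m x_m \leq \sum_{m=0}^\infty \beta_m y_m \, .
\end{equation}
Indeed, with $Z_k = \sum_{m \leq k} (y_m - x_m) \geq 0$, we have, for every $N$:
\[
\sum_{m \leq N} \beta_m (y_m - x_m)
= \beta_N Z_N + \sum_{k < N} (\beta_k - \beta_{k+1}) Z_k \geq 0 \, .
\]

\section{Sufficiency of the $\Delta_2$-condition}

\begin{theorem} \label{sufficiency}
If $\beta$ satisfies the $\Delta_2$-condition, then $C_\phi$ is bounded on
$H^2(\beta)$ for every symbol $\phi$.
\end{theorem}

Fix $\phi$. By compactness, there is $r \in (0,1)$ such that $|\phi(z)| \leq r^2$ on
the circle $|z| = 1/2$. Fix also $L = 2^j$, with $j \geq 0$ an integer, such that
$r^L \leq 1/2$. The proof rests on the next lemma, in which the weight plays no
role.

\begin{lemma} \label{sections}
Let $f(z) = \sum_{n \geq 0} c_n z^n$ be analytic in $\D$ and
$A = \sum_{n \geq 0} |c_n| \, r^n$. Then, for every $N \geq 0$:
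\[
\| S_N (f \circ \phi) \|_2 \leq K \, \| S_{LN} f \|_2 + A \, .
\]
\end{lemma}

\begin{proof}
Write $f = P + g$, with $P = S_{LN} f$. By \eqref{littlewood},
$\| S_N (P \circ \phi) \|_2 \leq K \| P \|_2$. For $|z| = 1/2$, we have:
\[
|g(\phi(z))| \leq \sum_{n > LN} |c_n| \, r^{2n} \leq r^{LN} A \leq 2^{-N} A \, .
\]
If $g \circ \phi = \sum_{m \geq 0} b_m z^m$, Parseval's formula on that circle hence
gives:
\[
\| S_N (g \circ \phi) \|_2^2 = \sum_{m \leq N} |b_m|^2
\leq 4^N \sum_{m \geq 0} |b_m|^2 \, 4^{-m} \leq A^2 \, .
\]
The lemma follows by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sufficiency}]
Let $f = \sum c_n z^n \in H^2(\beta)$ and $f \circ \phi = \sum d_m z^m$. Put
\[
y_0 = 2K^2 |c_0|^2 + 2A^2 \qquad \text{and} \qquad
y_m = 2K^2 \!\! \sum_{L(m-1) < n \leq Lm} \!\! |c_n|^2 \quad (m \geq 1) \, .
\]
Squaring the inequality of Lemma~\ref{sections}, we get
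$\sum_{m \leq N} |d_m|^2 \leq \sum_{m \leq N} y_m$ for every $N$. Moreover,
$\beta_m \leq \delta^{-j} \beta_{Lm} \leq \delta^{-j} \beta_n$ whenever
$n \leq Lm$. Therefore, by \eqref{abel}:
\[
\| f \circ \phi \|^2 \leq \sum_{m=0}^\infty \beta_m y_m
\leq 2K^2 \delta^{-j} \, \| f \|^2 + 2 \beta_0 A^2 \, .
\]
Finally, $A^2 \leq \| f \|^2 \sum_{n \geq 0} r^{2n} / \beta_n$ by the
Cauchy--Schwarz inequality, and this series converges by \eqref{standing}.
\end{proof}

\section{Necessity of the $\Delta_2$-condition}

\begin{theorem} \label{necessity}
If $C_{T_a}$ is bounded on $H^2(\beta)$ for some $a \in (0,1)$, then $\beta$
satisfies the $\Delta_2$-condition.
\end{theorem}

\begin{proof}
We have $T_{\tanh s} \circ T_{\tanh t} = T_{\tanh (s+t)}$. Replacing $C_{T_a}$ by
one of its powers, we may thus assume that $1 - a^2 \leq 1/4$.

Fix $n \geq 1$ and consider the function, analytic in a neighborhood of
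$\overline{\D}$,
\[
h(z) = (1+az) \, [T_a(z)]^{2n} = \sum_{m=0}^\infty b_m z^m \, .
\]
Since $T_a'(z) = (1-a^2)/(1+az)^2$, its derivative is
\[
h'(z) = a \, [T_a(z)]^{2n} + 2n \, \frac{1-a^2}{1+az} \, [T_a(z)]^{2n-1} \, .
\]
Now $|T_a| = 1$ on $\T$ and $\| (1+az)^{-1} \|_2 = (1-a^2)^{-1/2}$, so that
\[
\| h \|_2^2 = 1 + a^2 \qquad \text{and} \qquad
\| h' \|_2 \leq a + 2n \sqrt{1-a^2} \leq n+1 \, .
\]
As $\| h' \|_2^2 = \sum_m m^2 |b_m|^2$, the second relation gives
$\sum_{m > n} |b_m|^2 \leq 1$. The first one then gives
$\sum_{m \leq n} |b_m|^2 \geq a^2$.

Since $\beta$ is non-increasing, multiplication by $z$ is a contraction of
$H^2(\beta)$, and we conclude that
\[
a^2 \beta_n \leq \sum_{m \leq n} |b_m|^2 \beta_m \leq \| h \|^2
\leq 4 \, \| C_{T_a} (z^{2n}) \|^2 \leq 4 \, \| C_{T_a} \|^2 \, \beta_{2n} \, .
\]
This is the $\Delta_2$-condition, the case $n=0$ being trivial.
\end{proof}

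The proof of Theorem~\ref{main} is now complete.

\section{Miscellaneous remarks}

1) Here is the reason for the factor $1+az$. The local frequency of $T_a^{2n}$ at a
point of $\T$ is $2n |T_a'|$. When $a$ is close to $1$, it is much smaller than $n$
on most of the circle, but very large near $-1$, and this small arc dominates the
norm of the derivative. The factor $1+az$ damps precisely that arc, while it keeps
the $H^2$-norm above $1$ and at most doubles the $H^2(\beta)$-norm.
\smallskip

2) Both halves of the proof use the monotonicity of $\beta$, which is the hypothesis
of Theorem~\ref{main}. They do not give the results of \cite{LLQR} and \cite{LLQR2}
on weights that are not assumed essentially decreasing.

\end{document}
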